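# A short proof of the connecting orbit theorem for cooperative McKean–Vlasov SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Qu, Yao and Zhi proved that a cooperative McKean–Vlasov equation with $n$ ordered, separated, locally dissipative wells has at least $2n-1$ ordered invariant measures, with monotone connecting orbits between them. We give a short proof of the full theorem from three Itô estimates and two applications of the Schauder–Tychonoff theorem. It uses no fixed point index, ergodic theorem or transition density estimate. It also shows that the noise may be degenerate.

## 1. The theorem

Consider the equation on $\mathbb R^d$

$$dX_t=b(X_t,\mathcal L(X_t))\,dt+\sigma(X_t)\,dW_t, \tag{1}$$

where $W$ is an $l$-dimensional Brownian motion and $\mathcal L$ denotes the law.

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment. Write $\mathcal W$ for the 2-Wasserstein distance, and put $\|\mu\|_2=\mathcal W(\mu,\delta_0)$. Matrices carry the Hilbert–Schmidt norm.

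Vectors are ordered coordinatewise. For measures, $\mu\le\nu$ means that $\int f\,d\mu\le\int f\,d\nu$ for all bounded increasing Borel functions $f$. In both cases, $<$ means $\le$ and $\ne$. We write $[\mu,\nu]=\{\lambda\in\mathcal P_2:\mu\le\lambda\le\nu\}$.

We make the following assumptions, with positive constants $K,\alpha,\beta,\gamma$.

**(A1)** The drift $b:\mathbb R^d\times\mathcal P_2\to\mathbb R^d$ is continuous, and
$$\langle x-y,b(x,\mu)-b(y,\nu)\rangle\le K|x-y|^2+K|x-y|\,\mathcal W(\mu,\nu).$$

**(A2)** We have $b_j(x,\mu)\le b_j(y,\nu)$ whenever $x\le y$, $x_j=y_j$ and $\mu\le\nu$. The rows of $\sigma$ satisfy $|\sigma_j(x)-\sigma_j(y)|^2\le K|x_j-y_j|^2$.

**(A3)** The coefficient $\sigma$ is bounded, and $\langle x,b(x,\mu)\rangle\le-\alpha|x|^2+\beta\|\mu\|_2^2+\gamma$.

Equation (1) is *locally dissipative at $a\in\mathbb R^d$ with radius $r>0$* if there is a function $g:\mathbb R_+^2\to\mathbb R$ such that

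$$2\langle x-a,b(x,\mu)\rangle+|\sigma(x)|^2\le-g\big(|x-a|^2,\mathcal W(\mu,\delta_a)^2\big)\quad\text{for all }x,\mu. \tag{2}$$

Here $g(\cdot,r^2)$ is required to be continuous and convex on $\mathbb R_+$ and positive on $[r^2,\infty)$, and $g(z,w)\ge g(z,r^2)$ is required for $w\le r^2$.

Put $P_t\mu=\mathcal L(X_t)$, where $X$ solves (1) and $\mathcal L(X_0)=\mu\in\mathcal P_2$. An *equilibrium*, or invariant measure, is a point fixed by every $P_t$. A *connecting orbit* from an equilibrium $\nu$ to a different equilibrium $\mu$ is a path $(z_s)_{s\in\mathbb R}$ with

$$P_tz_s=z_{s+t}\quad(t\ge0),\qquad \lim_{s\to-\infty}z_s=\nu,\qquad\lim_{s\to+\infty}z_s=\mu.$$

It is *increasing* if $z_s\le z_t$ for all $s\le t$, and *decreasing* if $z_s\ge z_t$ for all $s\le t$.

**Theorem.** *Assume (A1)–(A3), and let $n\ge2$. Suppose that (1) is locally dissipative at $a_1<\dots<a_n$ with radii $r_1,\dots,r_n$, and that $r_i+r_{i+1}\le|a_{i+1}-a_i|$ for $i<n$. Put*
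$$B_i=\{\mu:\mathcal W(\mu,\delta_{a_i})<r_i\},\qquad \overline B_i=\{\mu:\mathcal W(\mu,\delta_{a_i})\le r_i\}.$$
*Then there are equilibria*
$$\mu_1<\nu_1<\mu_2<\dots<\nu_{n-1}<\mu_n$$
*with finite moments of all orders and with the following properties.*

*(i) For every $i$ and $t\ge0$, we have $\mu_i\in B_i$ and $P_tB_i\subset B_i$. For $i<n$, we have $\nu_i\notin\overline B_i\cup\overline B_{i+1}$.*

*(ii) For $i<n$, there is a decreasing connecting orbit in $[\mu_i,\nu_i]$ and an increasing one in $[\nu_i,\mu_{i+1}]$.*

*(iii) If there are exactly $2n-1$ equilibria, these orbits run from $\nu_i$ to $\mu_i$ and from $\nu_i$ to $\mu_{i+1}$, respectively.*

### Previous work

This is Theorem 1.1 of Liu, Qu, Yao and Zhi [1]. They assume in addition that $\sigma\sigma^\top$ is uniformly elliptic, that $b$ has polynomial growth, and that $\alpha>\beta$. Local dissipativity goes back to Zhang [2]. To my knowledge, the proof in [1] is the only previous one. The one-dimensional sequel [3] uses the theorem as an input.

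That proof has two long parts.

* To construct the $\mu_i$, it freezes the law in (1) and studies the map that sends $\mu$ to the invariant measure of the frozen equation. This uses lower bounds on transition densities and a quantitative Harris theorem.
* To construct the orbits, it proves the Dancer–Hess theorem [4] for monotone maps in locally convex spaces, using the fixed point index. A second argument then passes from maps to semiflows. (See Matano [5] for earlier work on such orbits.)

### What is new

The main new step is a direct proof of the Dancer–Hess theorem for semiflows (Section 2). We apply the Schauder–Tychonoff theorem to one explicit perturbation of $P_h$, given in (3). This replaces both the index theory and the connecting orbit theorem for maps.

We also construct the $\mu_i$ from the semiflow itself, which removes the frozen equation and all of its ergodic theory. The three additional hypotheses of [1] are not needed.

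Several ingredients are borrowed as ideas, and all are proved here in the form used.

* Mixing a monotone map with an endpoint of an order interval comes from [4], as does taking limits of time-shifted orbits.
* Replacing an index computation by a separating function parallels Solan and Solan's proof of Browder's theorem [6]. Kwong [7] is in a similar spirit.
* Ordered $n$-tuples and the small-step limit of sub- and supersolutions appear in [1].
* Lemma 1 follows the positive-part method for comparison theorems; see Huang, Liu and Wang [8].

### Standard facts used

Besides Itô calculus and elementary topology, we use four facts.

**(F1) Well-posedness** (Wang [9, Theorem 2.1], also the starting point of [1]). Under (A1), with $\sigma$ Lipschitz, equation (1) has a strong solution for each square-integrable initial value. It is unique pathwise and in law, and $\mathbb E\sup_{t\le T}|X_t|^2<\infty$ for every $T$. Thus $(P_t)$ is a semigroup on $\mathcal P_2$.

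Wang also asks that $b$ be bounded on bounded sets and that $|b(0,\mu)|\le C(1+\|\mu\|_2)$. Both follow from (A1): taking $y=x-\varepsilon e$, dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $|b(x,\mu)-b(x,\nu)|\le K\mathcal W(\mu,\nu)$. He takes $l=d$, which can be arranged by adding zero columns or dummy coordinates.

**(F2) The stochastic order** [10]. The order is closed under weak convergence. By Strassen's theorem, $\mu\le\nu$ if and only if there is a coupling $(X,Y)$ of $\mu$ and $\nu$ with $X\le Y$ almost surely. It follows that the $\mathcal W$-continuous function
$$m(\mu)=\int(x_1+\dots+x_d)\,d\mu$$
satisfies $m(\mu)<m(\nu)$ whenever $\mu<\nu$.

**(F3) Compactness** (Prokhorov's theorem and [11, Theorem 6.9]). For each $C$, the set $\{\mu:\int|x|^4d\mu\le C\}$ is compact in $(\mathcal P_2,\mathcal W)$.

**(F4) The Schauder–Tychonoff theorem** [12]. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

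We regard $\mathcal P_2$ as a convex subset of the finite signed measures with the weak topology, which is Hausdorff and locally convex. On a $\mathcal W$-compact set the weak and $\mathcal W$ topologies agree, because a continuous bijection from a compact space to a Hausdorff space is a homeomorphism. So (F4) applies to $\mathcal W$-compact convex subsets of $\mathcal P_2$ and of $\mathcal P_2^n$.

## 2. Connecting orbits without the fixed point index

Let $S$ be a compact, convex, metrizable subset of a Hausdorff locally convex space. Suppose that $S$ carries a closed partial order such that
$$x\le y\quad\Longrightarrow\quad x\le(1-c)x+cy\le y\qquad(0\le c\le1).$$
In this section, $(P_t)$ is any jointly continuous, order-preserving semiflow on $S$.

**Proposition.** *Suppose that $S$ has a least element $p$ and a greatest element $q\ne p$, and that the equilibria in $S$ are exactly $p$ and $q$. Then there is an increasing connecting orbit from $p$ to $q$ or a decreasing one from $q$ to $p$.*

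**Proof.** A monotone orbit in $S$ converges as time tends to $+\infty$, and also to $-\infty$ if it is defined there. Indeed, $S$ is compact, and any two subsequential limits at the same end are each below the other. The limit $z$ is an equilibrium, since $P_tz=\lim_s z_{s+t}=z$.

Define
$$U=\{x\ne p:\ x\le P_tx\ \text{ for all }t\ge0\},\qquad D=\{x\ne q:\ P_tx\le x\ \text{ for all }t\ge0\}.$$
Then $q\in U$ and $p\in D$, and the sets $U\cup\{p\}$ and $D\cup\{q\}$ are closed. Also $U\cap D=\emptyset$, since a common point would be a third equilibrium.

*Step 1: $p\in\overline U$ or $q\in\overline D$.* Otherwise $U$ and $D$ are disjoint compact sets. Choose a continuous function $\theta:S\to[-1,1]$ that equals $1$ on a neighbourhood of $D$ and $-1$ on a neighbourhood of $U$. For $h>0$, put

$$F_h(x)=\big(1-|\theta(x)|\big)P_hx+\theta^+(x)\,q+\theta^-(x)\,p, \tag{3}$$

where $\theta^\pm=\max(\pm\theta,0)$. This map sends $D$ to the top of $S$ and $U$ to the bottom. It is a continuous self-map of $S$, so by (F4) it has a fixed point $x_h$.

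If $\theta(x_h)=1$, then $x_h=q$, whereas $\theta(q)=-1$. Similarly $\theta(x_h)\ne-1$. Hence

$$|\theta(x_h)|<1. \tag{4}$$

The point $x_h$ is a convex combination of $P_hx_h$ with just one of $q$ and $p$. Therefore $P_hx_h\le x_h$ or $x_h\le P_hx_h$. Along a subsequence of $h=2^{-k}$, the points $x_h$ converge to some $x$ and the same inequality always holds, say $P_hx_h\le x_h$.

Iterating gives $P_tx_h\le x_h$ for all $t\in h\mathbb N$. So $P_tx\le x$ for all dyadic $t\ge0$, and by continuity for all $t\ge0$. Thus $x\in D\cup\{q\}$. The other inequality gives $x\in U\cup\{p\}$ in the same way. In both cases $x\in U\cup D$, so $|\theta|=1$ near $x$. This contradicts (4).

*Step 2: the orbit.* Reversing the order if necessary, we may take $y_k\in D$ with $y_k\to q$. The orbit of $y_k$ decreases, because $P_{s+t}y_k=P_sP_ty_k\le P_sy_k$. Its limit is an equilibrium below $y_k<q$, and so equals $p$. For large $k$ we can therefore choose $t_k$ with
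$$\operatorname{dist}(P_{t_k}y_k,q)=\tfrac12\operatorname{dist}(p,q).$$
We have $t_k\to\infty$, since along a bounded subsequence joint continuity would give $P_{t_k}y_k\to q$.

Pass to a diagonal subsequence along which $P_{t_k-j}y_k$ converges for every $j\in\mathbb N$. By continuity of the semiflow,
$$z_s=\lim_{k\to\infty}P_{t_k+s}y_k$$
then exists for every $s\in\mathbb R$, and $P_tz_s=z_{s+t}$. This orbit is decreasing, and $p<z_0<q$. Its backward limit is an equilibrium above $z_0$, hence $q$. Its forward limit is an equilibrium below $z_0$, hence $p$. ∎

## 3. Three Itô estimates

We return to (1) and assume (A1)–(A3). The stochastic integrals in Lemmas 1 and 2 are true martingales, by (F1) and the boundedness of $\sigma$.

**Lemma 1 (comparison).** *The semiflow $(P_t)$ is order-preserving and jointly continuous on $[0,\infty)\times\mathcal P_2$.*

**Proof.** Let $X$ and $Y$ solve (1) with the same Brownian motion. Taking positive parts and minima coordinatewise, put
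$$Z_t=(X_t-Y_t)^+=X_t-X_t\wedge Y_t,\qquad v(t)=\mathbb E|Z_t|^2.$$
Fix a time and drop it from the notation. Let $\mu,\nu,\lambda$ be the laws of $X,Y,X\wedge Y$. Then $\lambda\le\nu$ and $\mathcal W(\mu,\lambda)\le\sqrt v$.

If $Z_j>0$, then $(X\wedge Y)_j=Y_j$, so (A2) gives $b_j(X\wedge Y,\lambda)\le b_j(Y,\nu)$. By this and (A1),
$$\langle Z,b(X,\mu)-b(Y,\nu)\rangle\le\langle Z,b(X,\mu)-b(X\wedge Y,\lambda)\rangle\le K|Z|^2+K|Z|\sqrt v.$$

Itô's formula applies to $z\mapsto(z^+)^2$, which has a Lipschitz derivative. It gives
$$d|Z|^2=2\langle Z,d(X-Y)\rangle+\sum_j\mathbf 1_{\{Z_j>0\}}|\sigma_j(X)-\sigma_j(Y)|^2\,dt.$$
The sum is at most $K|Z|^2$ by (A2). Hence $v(t)\le v(0)+5K\int_0^tv(s)\,ds$, and Gronwall's lemma yields

$$\mathbb E|(X_t-Y_t)^+|^2\le e^{5Kt}\,\mathbb E|(X_0-Y_0)^+|^2. \tag{5}$$

For ordered initial laws, (F2) lets us take $X_0\le Y_0$. Then (5) gives $X_t\le Y_t$, so $P_t$ preserves the order.

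Adding (5) to the same inequality with $X$ and $Y$ exchanged gives
$$\mathcal W(P_t\mu,P_t\nu)^2\le e^{5Kt}\,\mathcal W(\mu,\nu)^2\qquad(\mu,\nu\in\mathcal P_2).$$
Also, $t\mapsto X_t$ is continuous in $L^2$ by (F1) and dominated convergence. Joint continuity follows. ∎

**Lemma 2 (trapping).** *Suppose that (1) is locally dissipative at $a$ with radius $r$.*

*(a) There is $\rho\in(0,r)$ such that the closed ball of radius $s$ about $\delta_a$ is forward invariant for every $s\in[\rho,r)$. Hence so is their union, the open ball of radius $r$.*

*(b) No equilibrium lies at distance exactly $r$ from $\delta_a$.*

**Proof.** Let $\varphi$ be a supporting line at $r^2$ of the convex function $g(\cdot,r^2)$. Since $\varphi(r^2)>0$, there is $\rho\in(0,r)$ with $\varphi>0$ on $[\rho^2,r^2]$. When $\mathcal W(\mu,\delta_a)\le r$, the right side of (2) is at most $-\varphi(|x-a|^2)$.

Consider the continuous function $u(t)=\mathbb E|X_t-a|^2=\mathcal W(\mathcal L(X_t),\delta_a)^2$. Suppose that $t_0<t_1$ and $\rho^2\le u\le r^2$ on $[t_0,t_1]$. Since $\varphi$ is affine, Itô's formula gives

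$$u(t_1)-u(t_0)\le-\int_{t_0}^{t_1}\varphi(u(t))\,dt<0. \tag{6}$$

This excludes $u\equiv r^2$, which proves (b).

If $u(0)\le s^2$ and $u$ later exceeded $s^2$, there would be an interval $[t_0,t_1]$ on which $s^2\le u\le r^2$, with $u(t_0)=s^2<u(t_1)$. This contradicts (6) and proves (a). ∎

**Lemma 3 (moments).**

*(a) Let $k\ge4$ and $R>0$. For every sufficiently large $C$, all solutions with $\sup_t\|\mathcal L(X_t)\|_2\le R$ satisfy*

$$\mathbb E\big[|X_t|^k\mid X_0\big]\le C+e^{-\alpha t}\big(|X_0|^k-C\big). \tag{7}$$

*(b) Every equilibrium has finite moments of all orders.*

*(c) If $\mu\le\nu$ are equilibria, then $[\mu,\nu]$ is compact, convex and forward invariant.*

**Proof.** (a) By Itô's formula and (A3), the drift of $|X_t|^k$ at $X_t=x$ is at most
$$k|x|^{k-2}\Big(-\alpha|x|^2+\beta R^2+\gamma+\tfrac{k-1}2\sup|\sigma|^2\Big).$$
For large $C$, this is at most $\alpha(C-|x|^k)$ for all $x$. Thus $e^{\alpha t}(|X_t|^k-C)$ has nonpositive drift. It is also bounded below on bounded time intervals. Stop it when $|X_t|\ge N$, condition on $X_0$, and let $N\to\infty$ using Fatou's lemma. This gives (7).

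(b) Let $\mu$ be an equilibrium, and take $R=\|\mu\|_2$. By (7) and the conditional Jensen inequality,
$$\int\big(|x|^k\wedge N\big)\,d\mu=\mathbb E\big[|X_t|^k\wedge N\big]\le\int\big((C+e^{-\alpha t}|x|^k)\wedge N\big)\,d\mu.$$
Letting $t\to\infty$ and then $N\to\infty$ gives $\int|x|^kd\mu\le C$.

(c) The interval is convex by definition, closed by (F2), and forward invariant by Lemma 1. Every $\lambda\in[\mu,\nu]$ satisfies
$$\int x_j^4\,d\lambda\le\int(x_j^-)^4\,d\mu+\int(x_j^+)^4\,d\nu\qquad(1\le j\le d).$$
Compactness follows from (b) and (F3). ∎

## 4. Proof of the theorem

Lemma 2(a) gives $P_tB_i\subset B_i$, and Lemma 3(b) gives the assertion about moments. The balls $B_i$ and $B_{i+1}$ are disjoint by the triangle inequality.

**Step 1: the equilibria $\mu_i$.** Take $\rho_i<r_i$ from Lemma 2. Take $C\ge\max_i|a_i|^4$ large enough for (7) to hold with $k=4$ and $R=\max_i(|a_i|+r_i)$. Let $Q\subset\mathcal P_2^n$ be the set of tuples $(\lambda_1,\dots,\lambda_n)$ such that
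$$\lambda_1\le\dots\le\lambda_n,\qquad\int|x-a_i|^2d\lambda_i\le\rho_i^2,\qquad\int|x|^4d\lambda_i\le C\qquad(1\le i\le n).$$

The set $Q$ contains $(\delta_{a_1},\dots,\delta_{a_n})$. It is convex because the constraints are linear, and compact by (F2) and (F3). Let $P_t$ act on each component. Lemmas 1, 2(a) and 3(a) show, respectively, that the three constraints are preserved. Hence $P_tQ\subset Q$.

By (F4), the fixed points of $P_{2^{-j}}$ in $Q$ form a nonempty compact set. These sets decrease with $j$, so they have a common point $(\mu_1,\dots,\mu_n)$. This point is fixed at all dyadic times, and hence at all times. We obtain equilibria $\mu_1\le\dots\le\mu_n$ with $\mu_i\in B_i$.

**Step 2: an orbit into a ball.** Let $B$ be one of the balls $B_i$. We first note:

> (∗) If the backward limit of a connecting orbit lies in $B$, then so does its forward limit.

Indeed, $B$ is open and forward invariant, so the whole orbit lies in $B$. The forward limit is then an equilibrium in $\overline B$, and it lies in $B$ by Lemma 2(b).

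**Claim.** *Let $\mu\le\nu$ be equilibria, exactly one of which lies in $B$. Then $[\mu,\nu]$ contains a connecting orbit from an equilibrium outside $B$ to an equilibrium in $B$. The orbit is decreasing if $\mu\in B$ and increasing if $\nu\in B$.*

Suppose that $\mu\in B$; the other case is symmetric. Let $E$ be the set of equilibria in $[\mu,\nu]$, which is compact by Lemmas 1 and 3(c). Both $E\setminus B$ and $E\cap B=E\cap\overline B$ are compact. So the pairs $(p,q)$ with
$$p\in E\cap B,\qquad q\in E\setminus B,\qquad p\le q$$
form a compact set, which contains $(\mu,\nu)$. Choose such a pair minimizing $m(q)-m(p)$.

A third equilibrium in $[p,q]$ could replace $p$ if it lay in $B$, and could replace $q$ otherwise. By (F2), either replacement would strictly decrease $m(q)-m(p)$. So $p$ and $q$ are the only equilibria in $[p,q]$.

By Lemmas 1 and 3(c), the Proposition applies to $S=[p,q]$. An orbit from $p$ to $q$ is excluded by (∗). Hence there is a decreasing orbit from $q$ to $p$, which proves the Claim.

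**Step 3: conclusion.** Fix $i<n$ and apply the Claim to $[\mu_i,\mu_{i+1}]$ and $B_i$. We obtain a decreasing connecting orbit that ends in $B_i$. Define $\nu_i$ to be its backward limit. Then $\nu_i\notin B_i$, and the orbit lies in $[\mu_i,\nu_i]$.

The orbit does not end in $B_{i+1}$, so (∗) gives $\nu_i\notin B_{i+1}$. By Lemma 2(b), $\nu_i\notin\overline B_i\cup\overline B_{i+1}$. In particular, $\mu_i<\nu_i<\mu_{i+1}$. This proves the strict ordering and (i).

Applying the Claim to $[\nu_i,\mu_{i+1}]$ and $B_{i+1}$ gives an increasing connecting orbit in that interval. This proves (ii).

Finally, suppose that there are exactly $2n-1$ equilibria. They are then the ones just constructed, so the only equilibria in $[\mu_i,\nu_i]$ and in $[\nu_i,\mu_{i+1}]$ are the endpoints. The decreasing orbit must run from $\nu_i$ to $\mu_i$, and the increasing one from $\nu_i$ to $\mu_{i+1}$. This proves (iii). ∎
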